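# Critical locus and collapse of irreversibility in random Markov dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with proofs, the phase diagram of the $\epsilon$–$\gamma$ ensemble of random Markov models, in the limit of many states $N$ at fixed $x=\epsilon\log N$. An extrapolation of the elliptic law had placed the onset of long relaxation times at $x=1/2$, with a proof left open. We show that the onset is instead at $x=(\sqrt{1-\gamma}+\sqrt{-\gamma})^2/4$ for $\gamma<0$, and at $x=1/4$ for $\gamma\ge0$. For $\gamma<0$ the longest relaxation time diverges as an explicit power of $N$, and we obtain its limit law in the critical window. We also find a second, discontinuous transition, at which the stationary state condenses on two-state traps and entropy production falls from order $\log N$ to a negative power of $N$. The predictive information is obtained in every phase.

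---

Slow relaxation and broken detailed balance are both used to characterize living systems. To interpret either, one needs to know how much of it a generic system displays. Random Markov models provide this baseline, provided that their phases are known.

Mosam, Vidaurre and De Giuli introduced an ensemble with lognormal weights, whose heterogeneity is set by a parameter $\epsilon$ [1]. Mosam and De Giuli added a parameter $\gamma$ that correlates forward and backward transitions [2]. They located a critical point $\epsilon_c$ by asking when the edge of the elliptic law [3] reaches unity, which gives $\epsilon_c\log N\to1/2$. They expected that this could be made rigorous in the limit $N\to\infty$ at fixed $\epsilon/\epsilon_c$, and left the problem open.

Related theory mostly concerns weights with a fixed distribution. Under moment conditions, there are results for the bulk spectrum [4], for generators with correlated pairs [5], and for the stationary state [6]. For heavy-tailed symmetric weights, Bordenave, Caputo and Chafaï showed that the walker is trapped on edges and bounded the gap from above [7]. For heavy-tailed independent weights, the limiting spectrum and mixing time are treated in [8, 9]. The scaling at fixed $\epsilon\log N$ is that of Derrida's Random Energy Model (REM) [10], and was recently applied to random languages [11]. Partial correlation is not covered by the heavy-tailed results: the chain then has neither detailed balance nor independent rows.

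Here we solve the problem posed in [2], and find that the predicted locus is correct only at $\gamma=-1/8$. For $\gamma<0$ the slow modes are edge traps, as in [7], and their competition resembles that in Bouchaud's model [12]. The main technical step is to control the nonequilibrium stationary state at every site. For this we adapt the method of averaging several walkers in one environment [9, 13].

The paper is organized as follows. In IA we define the limit and state the estimates on stationary fluxes. We find the critical locus in IB, the entropy production in IC, the predictive information in ID, and the critical fluctuations in IE. Section II discusses inference from data. The Appendices complete the proofs.

## I. THEORY

### A. Markovian systems

In the ensemble of [2], the probability of a step from $a$ to $b$ is $M_{ba}=Q_{ba}/\sum_cQ_{ca}$. The $\log Q_{ab}$ are Gaussian, with a common mean and variance $1/(2\epsilon)$. They are independent, except that $\log Q_{ab}$ and $\log Q_{ba}$ have correlation $-\gamma\in[-1,1]$ for $a\ne b$. Define

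$$L=\log N,\quad x=\epsilon L,\quad \beta=\frac1{2\sqrt x},\quad y_0=\min(\beta,1),\quad u=\frac{y_0+y_0^{-1}}2,\quad v=\sqrt{1-\gamma}.$$

Except in IE, $x$ and $\gamma$ are fixed as $N\to\infty$. The scale of $Q$ is irrelevant, so we may take

$$Q_{ba}=w_{ab}=N^{2\beta(X_{ab}-u)},\qquad Z_a=\sum_bw_{ab},\qquad P_{ab}=M_{ba}=w_{ab}/Z_a,$$

where the $X_{ab}$ are centered Gaussians of variance $1/(2L)$. Each row is a REM, which freezes at $\beta=1$, that is, at $x=1/4$.

Limits are in probability, and "whp" means with probability tending to one. We write $Y\prec Y'$ if, for every $\eta>0$, whp $Y\le N^\eta Y'$ simultaneously for all indices involved.

For $y>0$ we have $\mathbb P(X_{ab}>y)\le N^{-y^2}$, so whp all $|X_{ab}|\le2$. With $s=y_0/\beta\le1$, a Gaussian integral gives

$$\langle\min(w_{ab},1)\rangle\le\langle w_{ab}^s\rangle=1/N.\tag{1}$$

Reweighting the ensemble by $Nw_{ab}^s$ moves the mean of $(X_{ab},X_{ba})$ to $(y_0,-\gamma y_0)$ and preserves the covariance.

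The *level* of a pair $\{a,b\}$ is $\min(X_{ab},X_{ba})$. The half-sum $(X_{ab}+X_{ba})/2$ has variance $v^2/(4L)$ and is independent of the difference. The number $n(y)$ of pairs with level above $y>0$ is binomial, and therefore

$$n(y)\prec N^{S(y)},\qquad S(y)=2-2y^2/v^2.\tag{2}$$

Moreover $n(y)=N^{S(y)+o(1)}$ for $y<v$, and whp $n(y)=0$ for $y>v$. The same upper bounds hold with the half-sum in place of the level.

A *trap* is a pair of level above $u$, so that both of its weights exceed 1. Its *depth* is $D_{ab}=\min(w_{ab},w_{ba})$. We set $D_{ab}=0$ for other pairs and for $a=b$.

Let $m$ be the stationary distribution of the continuous-time chain with rates $w_{ab}$, and define the fluxes

$$J_{ab}=m_aw_{ab},\qquad\phi_a=\sum_bJ_{ab}=\sum_bJ_{ba},\qquad\Phi=\sum_a\phi_a.$$

Then $\pi_a=\phi_a/\Phi$ is stationary for $P$, and $\pi_aP_{ab}=J_{ab}/\Phi$. Let $\Phi_0$ be the total flux on edges with $D_{ab}=0$. The following is proved in Appendix A.

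**Lemma 1.** *For all $x>0$ and $\gamma\in[-1,1]$:*

*(i) $m_a\prec1/N$, $\ \phi_a\succ1/N$, $\ Z_a\succ1$, and $\sum_b\min(w_{ab},1)\prec1$.*

*(ii) For all complex vectors $g,g'$, with $\bar g=N^{-1}\sum_bg_b$,*
$$\sum_{a,b}J_{ab}|g_b-g'_a|^2\succ\frac1N\sum_b|g_b-\bar g|^2.$$

*(iii) The fluxes obey*
$$|J_{ab}-J_{ba}|\prec\frac1N,\qquad J_{ab}\prec\frac{\min(w_{ab},1)+D_{ab}}N,\qquad\phi_a\prec\frac{1+\max_bD_{ab}}N.$$

*(iv) Let $u<y<v$ and let $\delta>0$ be small. There are $N^{S(y)+o(1)}$ disjoint traps of level above $y$, at each state of which the other outgoing weights sum to at most $N^{2\delta}$. They satisfy $J_{ab}+J_{ba}\succ N^{-1-2\delta}D_{ab}$.*

*(v) $\Phi_0=N^{o(1)}$. For small $\delta>0$, whp all but $N^{1-s\delta/2}$ states have $Z_a\le N^{2\delta}$.*

### B. Criticality

Each eigenvalue $\lambda\ne1$ of $P$ has a relaxation time $\tau_\lambda=-1/\log|\lambda|$. Let $\tau_{\max}$ be the largest of these times and $\bar\tau$ their mean, and let $\Lambda=\max_{\lambda\neq1}|\lambda|$. Define

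$$x_1(\gamma)=\begin{cases}\tfrac14\left(\sqrt{1-\gamma}+\sqrt{-\gamma}\right)^2,&\gamma<0,\\[2pt]\tfrac14,&\gamma\ge0,\end{cases}\tag{3}$$

$$\zeta=2\beta(v-u)=\begin{cases}\sqrt{(1-\gamma)/x}-1-1/(4x),&x\ge1/4,\\[2pt](\sqrt{1-\gamma}-1)/\sqrt x,&x\le1/4.\end{cases}\tag{4}$$

For $\gamma<0$, the curve $x=x_1$ solves $u=v$, and $\zeta$ has the sign of $x_1-x$.

**Theorem 1.**

*(a) If $x>x_1(\gamma)$, then whp $\Lambda\le N^{-c}$ for some $c>0$. Thus every relaxation time tends to zero.*

*(b) If $\gamma<0$ and $x<x_1(\gamma)$, then $\tau_{\max}=N^{\zeta+o(1)}$.*

*(c) If $\gamma<0$, then on an interval of $x$ just above $x_1(\gamma)$ we have $\Lambda=N^{\zeta+o(1)}$, so that $\tau_{\max}\log N\to1/|\zeta|$.*

*(d) If $\gamma\ge0$ and $x<1/4$, then $\tau_{\max}\prec1$, and $1/\tau_{\max}$ is bounded in probability.*

The loci $x_1$ and $1/2$ meet only at $\gamma=-1/8$. For larger $\gamma$, part of the long-memory phase predicted in [2] has no slow mode. For smaller $\gamma$, part of the predicted short-memory phase has a divergent relaxation time. The dependence on $\gamma$ survives the limit: $x_1$ ranges from $1/4$ to about $1.46$.

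*Proof.* Parts (a) and (c) are proved in Appendix B, and the second claim of (d) in Appendix C. Here we prove the rest.

The eigenvalues $\lambda\ne1$ are those of $P$ on the subspace $\sum_a\phi_ag_a=0$. Give it the norm $\|g\|_\phi^2=\sum_a\phi_a|g_a|^2$. Stationarity and Lemma 1(ii) yield

$$\|g\|_\phi^2-\|Pg\|_\phi^2=\sum_{a,b}J_{ab}|g_b-(Pg)_a|^2\succ\frac1N\sum_b|g_b-\bar g|^2,$$

while $\|g\|_\phi^2\le\sum_b\phi_b|g_b-\bar g|^2$.

Let $\sigma_j$ be the $j$th largest singular value on this subspace, and $\phi_{(j)}$ the $j$th largest $\phi_a$. Impose $g_b=\bar g$ at the $j-1$ states of largest $\phi$. The min-max principle then gives $(1-\sigma_j^2)^{-1}\prec N\phi_{(j)}$.

Now use $\tau_\lambda\le2/(1-|\lambda|^2)$, the bound $\Lambda\le\sigma_1$, and Weyl's inequality $\sum|\lambda|^{2t}\le\sum\sigma_j^{2t}$ summed over integers $t\geq0$. With Lemma 1(iii) and $\max D_{ab}\prec N^\zeta$, we obtain

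$$\tau_{\max}\prec N\phi_{(1)}\prec N^{\max(\zeta,0)},\qquad\bar\tau\prec\Phi.\tag{5}$$

For the lower bound, take $u<y<v$ and the $n$ traps of Lemma 1(iv). Their depths exceed $D=N^{2\beta(y-u)}$, so the walker leaves one with probability at most $N^{2\delta}/D$ per step. For $1\le t\le t_0=\lfloor DN^{-2\delta}/8\rfloor$, it follows that $\operatorname{tr}P^{2t}\ge3n/2$. Hence

$$\sum_{\lambda\ne1}|\lambda|^{2t}\ge n/2.$$

Taking $t=t_0$ gives $\tau_{\max}\ge2t_0/\log(2N)$. Letting $y\to v$ and $\delta\to0$ proves (b). Summing instead over $t$, and using $\sum_{t\ge1}|\lambda|^{2t}\le\tau_\lambda/2$, gives a bound needed below:

$$\bar\tau\ge nt_0/N\succ N^{\psi(y)-2\delta},\qquad\psi(y)=S(y)-1+2\beta(y-u).\quad\square\tag{6}$$

The extrapolation fails because the elliptic law breaks down before its edge reaches unity. For $1/2<\beta<1$, Weyl's inequality and the bound of the Schatten $1/\beta$-norm by the entrywise norm give

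$$\frac1N\sum_\lambda|\lambda|^{1/\beta}\le\frac1N\sum_{a,b}P_{ab}^{1/\beta}\prec N\langle w^{1/\beta}\rangle=N^{-(1-\beta)^2/\beta}.$$

So all but a vanishing fraction of the eigenvalues have modulus at most $N^{-(1-\beta)^2+o(1)}$. This is smaller than the elliptic radius $N^{\beta^2-1/2}$ by the power $N^{2(\beta-1/2)^2}$. The law therefore already fails throughout $1/4<x<1$.

### C. Entropy production

We use the entropy production per step of [2], with $k_B=1$:

$$\Sigma=\sum_{a,b}\pi_aP_{ab}\log\frac{\pi_aP_{ab}}{\pi_bP_{ba}}.$$

It vanishes identically at $\gamma=-1$, which we exclude from now on. Define a second locus,

$$x_2(\gamma)=\begin{cases}\tfrac14\left(1-\sqrt{(1+\gamma)/2}\right)^2,&-1<\gamma\le-7/9,\\[2pt]\left(\sqrt{1-\gamma}-1\right)^2,&-7/9\le\gamma<0,\\[2pt]0,&\gamma\ge0.\end{cases}\tag{7}$$

**Theorem 2.** *If $x>x_2(\gamma)$, then $\bar\tau\prec1$ and*

$$\frac\Sigma{\log N}\to\begin{cases}(1+\gamma)/(2x),&x\ge1/4,\\(1+\gamma)/\sqrt x,&x\le1/4.\end{cases}$$

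*If $x<x_2(\gamma)$, then $\Sigma=N^{-\kappa+o(1)}$ and $\bar\tau=N^{\kappa+o(1)}$, where*

$$\kappa=\begin{cases}1-1/\sqrt x+(1-\gamma)/(8x),&x\ge(1-\gamma)/16,\\(\sqrt{1-\gamma}-1)/\sqrt x-1,&x\le(1-\gamma)/16,\end{cases}$$

*is positive.*

The estimate $\Sigma\approx(1+\gamma)/(2\epsilon)$, derived in [2] for large $\epsilon$, is thus asymptotically exact down to $x=1/4$ and no further. The collapse at $x_2$ occurs only for $\gamma<0$. This agrees with the numerical observation in [2] that $\Sigma$ has a peak for negative $\gamma$.

*Proof.* Define $\kappa=\max_{u\le y\le v}\psi(y)$ for all parameters, with $\kappa=-\infty$ if $v<u$. Divide $[u,v]$ into short intervals and apply Eq. (2) on each. This gives

$$\frac1N\sum_{a,b}D_{ab}\prec N^\kappa.\tag{8}$$

By Lemma 1(iii), the flux through traps satisfies $\Phi-\Phi_0\prec N^\kappa$. Lemma 1(iv) gives the reverse bound when $u<v$. With Lemma 1(v), we get $\Phi=N^{\max(\kappa,0)+o(1)}$.

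Next we find the sign of $\kappa$. Note that $\psi(u)=1-2u^2/v^2<0$, and that the unconstrained maximum of $\psi$ is at $y=\beta v^2/2$.

- If $\beta\le1$, this maximum equals $-\beta^2(1+\gamma)/2$, so $\kappa<0$.
- If $\gamma\ge0$, then $v\le u$, so again $\kappa<0$.
- Otherwise $u=1<v$, and $\kappa$ has the sign of $\beta-\beta_2$, where
$$\beta_2=\min_{1<y\le v}\frac{2y^2/v^2-1}{2(y-1)}.$$

Put $\omega=\sqrt{(1+\gamma)/2}$. The last ratio decreases until $y=1+\omega$, where it equals $1/(1-\omega)$, and then increases. This point is at most $v$ exactly when $\gamma\le-7/9$. For larger $\gamma$ the minimum is $1/(2v-2)$, attained at $y=v$. Setting $x_2=1/(4\beta_2^2)$ gives Eq. (7).

When $\kappa>0$ the maximizer of $\psi$ is $y_*=\min(\beta v^2/2,v)$, which gives the stated values of $\kappa$. The claims on $\bar\tau$ now follow from Eqs. (5) and (6).

By stationarity the terms $\log m_a$ cancel from $\Sigma$, leaving

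$$\Sigma=\frac{2\beta L}\Phi\sum_{a,b}J_{ab}(X_{ab}-X_{ba}).$$

Each trap enters this sum only through its net current. By Lemma 1(iii), the traps together contribute $\prec n(u)/N\prec N^{\psi(u)}$, a negative power of $N$.

Fix a small $\eta>0$. Call an edge with $a\ne b$ *typical* if $|X_{ab}-y_0|\le\eta$ and $|X_{ba}+\gamma y_0|\le\eta$. Outside traps, $J_{ab}\prec w_{ab}^s/N$. By the reweighting after Eq. (1), the sum of $w_{ab}^s/N$ over all other edges, loops included, has mean at most $4N^{-\eta^2}+1/N$.

Since $\Phi_0=N^{o(1)}$, typical edges carry a fraction $1-o(1)$ of $\Phi_0$. As $\eta$ is arbitrary and $|X_{ab}|\le2$,

$$\Sigma=\big[2\beta y_0(1+\gamma)+o(1)\big]\,L\,\Phi_0/\Phi.$$

The ratio $\Phi_0/\Phi$ tends to 1 if $\kappa<0$, and equals $N^{-\kappa+o(1)}$ if $\kappa>0$. $\square$

### D. Predictive information

For a stationary Markov chain, the predictive information [14] is $I_{\rm pred}=H_\pi-H_d$. Here $H_\pi=-\sum_a\pi_a\log\pi_a$, and $H_d=-\sum_{a,b}\pi_aP_{ab}\log P_{ab}$ is the entropy rate.

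**Theorem 3.** *If $x>x_2(\gamma)$, then $H_\pi/\log N\to1$ and*
$$I_{\rm pred}/\log N\to\min\{1/(4x),\,1\}.$$
*If $x<x_2(\gamma)$, then $H_d/\log N\to0$ and*
$$I_{\rm pred}/\log N\to\max\{2-(1-\gamma)/(8x),\,0\}.$$

Predictive information is therefore maximal on the whole plateau $x_2<x\le1/4$. At $x_2$ its normalized value jumps down, to $(1-3\omega)/(1-\omega)$ if $\gamma<-7/9$ and to zero otherwise.

*Proof.* Whp all $P_{ab}$ and $\pi_a$ are at least $N^{-1-8\beta}$. Sets of vanishing stationary probability thus contribute $o(L)$ to either entropy.

Let $\kappa<0$. By Lemma 1(iii) and Eq. (8), states in traps have total probability $o(1)$. All other states have $\pi_a=N^{-1+o(1)}$, so $H_\pi/L\to1$.

By Lemma 1(i,v), states of total probability $1-o(1)$ have $|\log Z_a|\le2\delta L$. Typical edges carry probability $1-o(1)$. On those leaving such states,

$$-\log P_{ab}=\big[2\beta(u-y_0)+O(\eta+\delta)\big]L.$$

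Since $2\beta(u-y_0)=1-y_0^2$, we find $I_{\rm pred}/L\to y_0^2$.

Let $\kappa>0$. Steps across traps now have probability $1-o(1)$. By Lemma 1(i), each state belongs to at most $N^{o(1)}$ traps, so $H_d=o(L)$.

The function $\psi$ is strictly concave. The argument for Eq. (8) therefore shows that $\pi$ concentrates on states whose deepest trap has level within $\eta$ of $y_*$. Their number is $\prec N^{S(y_*-\eta)}$, and each has $\pi_a\prec N^{-S(y_*)+2\beta\eta}$. These two bounds give $H_\pi/L\to S(y_*)$, which is the stated value. $\square$

### E. Variability at criticality

Near $x_1$ only a few traps exist, and $\tau_{\max}$ varies from sample to sample.

**Theorem 4.** *Let $-1<\gamma<0$, and let $x\to x_1(\gamma)$ in such a way that*

$$\mathcal A_N=\frac{\epsilon\,N^{2-2u^2/v^2}}{2\pi\sqrt{1-\gamma^2}}\to\mathcal A\in(0,\infty).$$

*Put $\nu=1+\sqrt{-\gamma/(1-\gamma)}$. Then for every $\tau>0$,*

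$$\mathbb P(\tau_{\max}\le\tau)\to\exp\left[-\mathcal A\iint_{r,r'>0,\ (1+r)(1+r')<e^{2/\tau}}(rr')^{\nu-1}\,dr\,dr'\right].$$

The proof is in Appendix B. The limit law has a tail proportional to $\tau^{-2\nu}$. Expanding $\mathcal A_N$ locates the window at

$$\frac x{x_1}=1-\frac12\sqrt{\frac{1-\gamma}{-\gamma}}\;\frac{\log\log N}{\log N}+O\!\left(\frac1{\log N}\right).\tag{9}$$

## II. APPLICATIONS

### A. Parameter inference

It was pointed out in [2] that heterogeneity confounds the inference of $\gamma$ from entropy production. For $x\ge1/4$, Theorems 2 and 3 remove this ambiguity:

$$\frac\Sigma{2I_{\rm pred}}-1\to\gamma,\qquad\frac{\log N}{4I_{\rm pred}}\to x.$$

For $x_2<x<1/4$, the leading terms of these observables determine only $(1+\gamma)/\sqrt x$. For $x<x_2$, entropy production vanishes even when $\gamma$ is far from $-1$.

### B. Human data

The mean values of $(\epsilon\log(N+1),\gamma)$ reported in [2] are about $(0.53,-0.32)$ for fMRI and $(0.39,-0.42)$ for EEG. Equation (3) gives $x_1\approx0.73$ and $0.85$, respectively. In the limiting diagram, both points lie inside the region $1/4<x<x_1$, where slow modes exist but carry negligible stationary probability.

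Those models have at most 12 states for fMRI and about 165 for EEG. At such sizes the corrections in Eq. (9) are large. Our theorems therefore neither confirm nor exclude proximity of these data to a finite-size crossover.

## III. CONCLUSION

We have located the transition of the $\epsilon$–$\gamma$ ensemble in the limit proposed in [2]. For $-1<\gamma<0$ there are four phases:

| Range | $\tau_{\max}$ | $\Sigma$ | $\lim I_{\rm pred}/\log N$ |
|---|---|---|---|
| $x>x_1$ | $\to0$ | $\sim(1+\gamma)L/(2x)$ | $1/(4x)$ |
| $1/4<x<x_1$ | $N^{\zeta+o(1)}$ | $\sim(1+\gamma)L/(2x)$ | $1/(4x)$ |
| $x_2<x<1/4$ | $N^{\zeta+o(1)}$ | $\sim(1+\gamma)L/\sqrt x$ | $1$ |
| $x<x_2$ | $N^{\zeta+o(1)}$ | $N^{-\kappa+o(1)}$ | $\max\{2-\frac{1-\gamma}{8x},0\}$ |

The onset of slow relaxation leaves no trace in the leading behavior of entropy production. The two become linked at $x_2$, below which $\Sigma\,\bar\tau=N^{o(1)}$.

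Two finer questions are not settled here. We have the exact exponent of $\Lambda$ in the short-memory phase only near the locus, for $\gamma<0$. For $\gamma\ge0$ and $x<1/4$, we have bounded $\tau_{\max}$ only between a constant and $N^{o(1)}$.

## Appendix A: Proof of Lemma 1

We write "w.o.p." (with overwhelming probability) when the failure probability decays faster than every power of $N$. Constants $C$ depend only on $\beta$.

We use Chernoff bounds and the matrix Bernstein inequality [15, Theorem 1.6]. The latter concerns independent centered real $N\times N$ matrices with $\|Y_i\|\le h$. If $\sum\langle Y_iY_i^T\rangle$ and $\sum\langle Y_i^TY_i\rangle$ have norm at most $V$, then

$$\mathbb P\Big(\big\|\textstyle\sum_iY_i\big\|\ge t\Big)\le2N\exp\left(-\dfrac{t^2}{2V+2ht/3}\right).\tag{A1}$$

### 1. The environment

Fix $0<\delta<y_0/4$. Call a pair *strong* if one of its weights exceeds $N^\delta$. By Eq. (1), this has probability at most $2N^{-1-s\delta}$.

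In a random graph with edge probability $p$, a component with at least $n$ vertices occurs with probability at most

$$\binom Nnn^{n-2}p^{n-1}\le Ne^n(Np)^{n-1}.\tag{A2}$$

The mean number of cycles is at most $\sum_{n\ge3}(Np)^n$. These facts, Eq. (1) and Chernoff bounds give:

**(E1)** W.o.p., every row and column of $\min(w_{ab},N^\delta)$ sums to at most $N^{2\delta}$.

**(E2)** W.o.p., components of the strong graph have at most $L$ states, and at most $N^{1-s\delta/2}$ states have an outgoing weight above $N^\delta$. Whp the strong graph is a forest and all $w_{aa}\le N^\delta$.

Put $\theta=N^{2\beta(y_0-\delta-u)}$. For $a\neq b$, call $a\to b$ a *background* edge if $\theta\le w_{ab}\le2\theta$ and $w_{ba}\le2\theta$. Given the first condition, the second has probability at least $1/2$, because $-\gamma X_{ab}\le X_{ab}$. A background edge thus has probability $d/N$, where $d=N^{1-(y_0-\delta)^2+o(1)}$.

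It follows that $\theta d=N^{-2(\beta-y_0)\delta-\delta^2+o(1)}$. For large $N$, therefore,

$$d\ge N^\delta,\qquad N^{-2\beta\delta}\le\theta d\le1.$$

**(E3)** W.o.p., all background in-degrees and out-degrees lie in $[d/2,2d]$.

Since $\delta$ is arbitrarily small, (E1)–(E3) prove the last two claims of (i) and the last claim of (v).

### 2. Spreading of the continuous-time chain

Let $G_t(a,b)$ be the transition kernel of the chain with rates $w_{ab}$.

**Lemma 2.** *For every $\eta>0$, w.o.p. $\max_{a,b}G_t(a,b)\le N^{-1+\eta}$ for all $t\ge N^\eta$.*

*Proof.* Fix an integer $k\geq2$ and set $T=L^2/(\theta d)$, so that $L^2\le T\le L^2N^{2\beta\delta}$. Run $k$ walkers from $a$ for time $T$ in the same environment. Give each walker an independent Poisson clock of rate $w_{bc}$ on each edge $b\to c$ with $b\neq c$. A walker at $b$ jumps to $c$ when its clock on that edge rings.

The quantity $\langle\sum_bG_T(a,b)^k\rangle$ is the probability that all walkers end at one state. We show that this requires many cycles, which are unlikely.

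*Each walker has a private pair.* Call a pair *light* if it carries a background edge. By (E3), a walker crosses light pairs at a total rate between $\theta d/2$ and $8\theta d$. W.o.p. each walker thus makes between $L^2/4$ and $16L^2$ such crossings.

While these upper bounds hold, light pairs that have already been crossed are crossed again at total rate at most $32k^2L^2\theta$. This rate times $T$ is $32k^2L^4/d\le1$, so w.o.p. there are at most $L$ repeats. At most $2L$ crossings then involve a light pair that is used more than once. Hence each walker crosses some pair exactly once that no other walker crosses.

*Few states are visited.* By (E1), w.o.p. each walker makes at most $2TN^{2\delta}$ jumps across pairs that are not strong. Between these jumps it stays in one strong component. By (E2), the walkers together visit at most $n=3kLTN^{2\delta}$ states.

*Cycles are rare.* Call a pair *active* if any of its $2k$ clocks rings by time $T$. After averaging over the environment, the weights and clocks of different pairs are independent. By Eq. (1), each pair is active with probability

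$$p\le2\langle\min(kTw,1)\rangle\le2kT/N.$$

W.o.p. every state belongs to at most $4kT$ active pairs.

Whenever a state is first visited, reveal the weights and clocks of all unrevealed pairs containing it. This determines the motion until the next new state is visited. The revealed active pairs form a connected graph. Stop if more than $n$ states are visited or if this graph has more than $5kTn$ vertices; w.o.p. neither happens.

A newly revealed pair adds an independent cycle only if it is active and both of its ends already belong to the graph. At most $5kTn^2$ pairs with both ends in the graph are tested. Each is active with probability $p$, given the past. The probability of at least $k-1$ independent cycles is therefore at most

$$(5kTn^2p)^{k-1}\le N^{-(k-1)(1-C\delta)}.$$

*Conclusion.* Associate with each walker the vector of its pair-crossing counts modulo 2. The private pairs make these $k$ vectors linearly independent. If all walkers end at one state, the differences of the vectors span a cycle space of dimension $k-1$. Thus

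$$\Big\langle\sum_bG_T(a,b)^k\Big\rangle\le2N^{-(k-1)(1-C\delta)}.$$

By Markov's inequality and a union bound over $a$, the probability that some $G_T(a,b)$ exceeds $N^{-1+\eta}$ is at most $2N^{2-k(\eta-C\delta)}$. Choose $\delta$ so that $C\delta<\eta$ and $T\le N^\eta$, and take $k$ arbitrarily large. Finally, $\max_{a,b}G_t(a,b)$ does not increase with $t$. $\square$

### 3. Stationary fluxes

*Proof of (i).* Since $m=mG_t$, Lemma 2 gives $m_a\prec1/N$. It remains to bound $\phi_b$ from below.

Delete the state $b$, and let $G'_t$ be the kernel of the remaining chain. The proof of Lemma 2 applies to it unchanged. Let $R_b$ be the set of $c\ne b$ with $\sum_{e\ne b}w_{ce}\le N^{2\delta}$. Both $G'_t$ and $R_b$ are independent of the pairs containing $b$.

Take $\eta=s\delta/4$ and $t=N^\eta$. By (E1), (E2) and Lemma 2, w.o.p. $G'_t(a,R_b)\ge1/2$ for every $a\neq b$.

Consider the part of this probability on states $c$ for which $c\to b$ is a background edge. Given the deleted chain, it is a sum of independent terms, each at most $N^{-1+\eta}$, with mean at least $d/(2N)$. Since $dN^{-\eta}\ge N^{\delta/2}$, it is w.o.p. at least $d/(4N)$, for all $a$ and $b$.

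Such a state $c$ has $Z_c\le2N^{2\delta}$. From it, the full chain jumps to $b$ within unit time with probability at least $\theta N^{-2\delta}/4$. The full and deleted chains can be coupled to agree until $b$ is hit. From any starting state, $b$ is therefore hit by time $t+1$ with probability at least $\theta dN^{-1-2\delta}/16$.

The mean hitting time of $b$ is thus at most $N^{1+C\delta}$, and the mean holding time at $b$ is at most $2/(\theta d)$. The stationary rate of departures from $b$ is the reciprocal of the mean time between departures, and it is at most $\phi_b$. Hence $\phi_b\succ N^{-1-C\delta}$ for every small $\delta$.

*Proof of (ii) and (v).* Let $R=\{a:Z_a\le2N^{2\delta}\}$. By (i), $m_a=\phi_a/Z_a\succ N^{-1-2\delta}$ on $R$. The background in-neighbors of $b$ that lie in $R_b$ belong to $R$. By independence, w.o.p. there are at least $d/2$ of them for every $b$.

Let $A$ be the adjacency matrix of the background edges, and $\mathbf 1$ the vector of ones. Applying Eq. (A1) to the independent pairs gives $\|A-d\,\mathbf 1\mathbf 1^T/N\|\le d/4$ whp.

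Subtract $\bar g$ from both $g$ and $g'$, and set $g'=0$ outside $R$. Then

$$\sum_{a\in R,\,b}A_{ab}|g_b-g_a'|^2\ge\frac d2\left(\|g\|^2+\|g'\|^2\right)-\frac d2\|g\|\,\|g'\|\ge\frac d4\|g\|^2.$$

On the edges in this sum, $J_{ab}\succ\theta N^{-1-2\delta}$. Since $\theta d\ge N^{-2\beta\delta}$, this proves (ii).

These edges number at least $Nd/2$ and are not traps, so $\Phi_0\succ1$. The bound $\Phi_0\prec1$ follows from (i) and from (iii), proved next.

*Proof of (iii).* If $\{a,b\}$ is not strong, both of its fluxes are at most $N^\delta\max_cm_c$.

If it is strong, remove it from its tree and let $U$ be the part containing $a$. No other strong pair joins $U$ to its complement. The total flux into $U$ equals the total flux out, so (E1) and (E2) give

$$|J_{ab}-J_{ba}|\le LN^{2\delta}\max_cm_c.$$

This proves the first claim.

The second claim follows from (i) if $w_{ab}\le1$, or if $a=b$, since $w_{aa}\prec1$. Otherwise we use

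$$J_{ab}\le\min(J_{ab},J_{ba})+|J_{ab}-J_{ba}|\prec\frac{\min(w_{ab},w_{ba})+1}N.$$

Summing over $b$ gives the third claim, because by (i) each state lies in at most $N^{o(1)}$ traps.

*Proof of (iv).* Take $\delta<2\beta(y-u)$, so that every pair of level above $y$ is strong. Given such a pair, it touches another strong pair with probability at most $4N^{-s\delta}$. By Markov's inequality, all but a vanishing fraction of the $n(y)$ pairs are entire strong components. Then (E1) bounds their other outgoing weights.

For one of these pairs, apply (ii) with $g=g'$ equal to its indicator. The fluxes into and out of the pair are equal, so the outgoing flux is $\succ1/N$. It is also at most $(m_a+m_b)N^{2\delta}$. Therefore

$$J_{ab}+J_{ba}\ge(m_a+m_b)D_{ab}\succ N^{-1-2\delta}D_{ab}.\quad\square$$

## Appendix B: The spectrum for $x>1/4$

All estimates in this Appendix are uniform for $\beta$ in compact subsets of $(0,1)$.

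Put $y_1=(1+u)/2>1$ and $h=N^{2\beta(y_1-u)}=N^{-(1-\beta)^2/2}$. Call a pair *heavy* if one of its weights exceeds $h$, which has probability at most $2N^{-y_1^2}$. By Eq. (A2) and the cycle count, whp the heavy pairs form a forest whose components have at most a constant number $K$ of states. Whp no $w_{aa}$ exceeds $h$.

Let $B$ be obtained from $P$ by keeping only the entries with $w_{ab}>h$. Let $\Pi=I-\mathbf 1\mathbf 1^T/N$. The matrix $P\Pi=P-\mathbf 1\mathbf 1^T/N$ has the spectrum of $P$, with the eigenvalue 1 replaced by 0.

**Lemma 3.** *There is $0<c<(1-\beta)^2/2$ such that the following holds whp. Draw a disk of radius $N^{-c}$ about each eigenvalue of $B$. Each connected component of their union contains equally many eigenvalues of $B$ and of $P\Pi$.*

*Proof.* Let $w'$ be the matrix $w$ with entries above $h$ set to zero, and let $\mu=N\langle w'_{ab}\rangle$. Here $s=1$, and the reweighting after Eq. (1) gives $0\le1-\mu\le N^{-(y_1-\beta)^2}\le h^2$. Also $\langle w_{ab}'^2\rangle\le h/N$.

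The matrix and scalar Bernstein inequalities give, whp,

$$\|w'-\mu\mathbf 1\mathbf 1^T/N\|\le L\sqrt h,\qquad Z_a=1+\sum_{b:\,w_{ab}>h}w_{ab}+O(L\sqrt h).\tag{B1}$$

With $Z=\operatorname{diag}(Z_a)$, we have

$$E:=P\Pi-B=-B\mathbf 1\mathbf 1^T/N+Z^{-1}(w'-\mu\mathbf 1\mathbf 1^T/N)\Pi.$$

The number of nonzero rows of $B$ is $\prec N^{2-y_1^2}$, and each sums to at most 1. The first term thus has norm $\|B\mathbf 1\|/\sqrt N\prec N^{(1-y_1^2)/2}$. With Eq. (B1), whp $\|E\|\le N^{-c_0}$ for some $0<c_0<(1-\beta)^2/4$.

The matrix $B$ is block diagonal, with blocks of size at most $K$ and entries in $[0,1]$. Its Schur form shows that $\|(\lambda-B)^{-1}\|\le K^Kr^{-K}$ whenever $\lambda$ is at distance at least $r\in(0,1)$ from its spectrum.

Take $c=c_0/(2K)$. For all $0\le t\le1$, the spectrum of $B+tE$ then stays inside the disks. Continuity of the eigenvalues in $t$ proves the claim. $\square$

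Each block of $B$ is supported on a tree, so its characteristic polynomial depends only on the products $B_{ab}B_{ba}$. It therefore has the spectrum of the symmetric matrix with entries $\tilde B_{ab}=\sqrt{B_{ab}B_{ba}}$. Its spectral radius is at most $K\max\tilde B_{ab}$, where the maximum is over the block.

*Proof of Theorem 1(a).* By Eq. (B1) and the half-sum version of Eq. (2),

$$\tilde B_{ab}\le2\sqrt{w_{ab}w_{ba}}\prec N^\zeta.$$

Lemma 3 gives $\Lambda\prec N^\zeta+N^{-c}$. For $x>x_1$ we have $\beta<1$ and $\zeta<0$, as required. $\square$

*Proof of Theorem 1(c).* Since $x_1>1/4$, we can take $x$ so close to $x_1$ that $-c<\zeta<0$. The upper bound has just been proved.

For small $\eta>0$, pairs of level above $v-\eta$ exist whp, and both of their weights exceed $N^{\zeta-2\beta\eta}>h$. As in the proof of Lemma 1(iv), one of them is an entire heavy component. By Eq. (B1), $B$ then has an eigenvalue of modulus at least $\lambda_0=N^{\zeta-2\beta\eta}/3$.

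Any block with an eigenvalue of modulus at least $\lambda_0/2$ contains a pair whose half-sum exceeds $v-2\eta$. By Eq. (2), there are at most $N^{O(\eta)}$ such eigenvalues. For small $\eta$, so few disks of radius $N^{-c}$ cannot bridge the annulus $\lambda_0/2\le|\lambda|\le\lambda_0$. Lemma 3 gives $\Lambda\ge\lambda_0/4$, and we let $\eta\to0$. $\square$

*Proof of Theorem 4.* The density of $(\ell,\ell')=(\log w_{ab},\log w_{ba})$, multiplied by $N^2/2$, is exactly

$$\mathcal A_N\exp\left[-\frac u{\beta v^2}(\ell+\ell')-\epsilon\,\frac{\ell^2+2\gamma\ell\ell'+\ell'^2}{1-\gamma^2}\right].$$

Here $\epsilon\to0$ and $u/(\beta v^2)\to\nu$. The pairs are independent and the quadratic form is nonnegative. By dominated convergence, the points $(r,r')=(1/w_{ab},1/w_{ba})$ with $a<b$ converge on each square $(0,r_0]^2$ to a Poisson process of intensity $\mathcal A(rr')^{\nu-1}$.

The number of pairs in this square is bounded in probability, and whp each is an entire heavy component. By Eq. (B1), each gives $B$ the eigenvalues

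$$\pm[(1+r)(1+r')]^{-1/2}+o(1).$$

Every other block has spectral radius at most $K\sqrt{2/r_0}$.

Fix $\tau$, and take $r_0>e^{2/\tau}$ so large that this radius is below $e^{-1/\tau}$. By Lemma 3, up to an event of vanishing probability, $\Lambda\le e^{-1/\tau}$ exactly when no point has $(1+r)(1+r')<e^{2/\tau}$. The Poisson probability of this event is the stated limit. $\square$

## Appendix C: Lower bound for $x<1/4$

We show that $\lim_{r\to0}\limsup_{N\to\infty}\mathbb P(\Lambda\le r)=0$ when $\beta>1$. This completes Theorem 1(d).

Schottky's theorem [16] and Cauchy's estimate give Landau's inequality. If $F$ is holomorphic in $|z|<1/r$, omits the values 0 and 1, and has $|F(0)|\le1$, then $|F'(0)|\le C_0r$ for an absolute constant $C_0$.

Let $a$ be the state with the largest $w_{aa}$. Condition on $a$ and on all weights other than $w_{aa}$. Row $a$ of $P$ is then an affine function of $p=P_{aa}$. So is

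$$\chi_p(z)=\frac{\det(I-zP)}{1-z}=\prod_{\lambda\ne1}(1-z\lambda).$$

It satisfies $\chi_p(0)=1$ and $\chi_p'(0)=\text{const}-p$.

Suppose that $\Lambda\le r$ at three values $p_0<p_1<p_2$. Put $\alpha=(p_1-p_0)/(p_2-p_0)$ and $F=\alpha\chi_{p_2}/\chi_{p_1}$. Then $1-F=(1-\alpha)\chi_{p_0}/\chi_{p_1}$, so $F$ is holomorphic and omits 0 and 1 in $|z|<1/r$. Hence

$$\tfrac12\min(p_1-p_0,\,p_2-p_1)\le\alpha(p_2-p_1)=|F'(0)|\le C_0r.$$

The set of $p$ for which $\Lambda\le r$ therefore has Lebesgue measure at most $4C_0r$.

Conditionally, $\log w_{aa}$ is a Gaussian of variance $2\beta^2L$, restricted to exceed the second largest diagonal log-weight. Whp that threshold corresponds to a value of $X$ in $[0,2]$. The conditional density is then at most the Gaussian hazard rate at the threshold, which is below 3. The same bound holds for the density of

$$\log\frac p{1-p}=\log w_{aa}-\log\sum_{b\ne a}w_{ab}.$$

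For $\beta>1$, the maximum and the sum of $N$ independent REM weights, divided by the same deterministic constant, converge in law to finite positive variables [17]. The off-diagonal sum is independent of the diagonal weights, so $\log[p/(1-p)]$ is bounded in probability. For every $\xi\in(0,1/2)$,

$$\mathbb P(\Lambda\le r)\le\mathbb P\big(p\notin[\xi,1-\xi]\big)+O(r/\xi)+o(1).$$

Letting $N\to\infty$, then $r\to0$, and then $\xi\to0$ proves the claim. $\square$
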